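\documentclass[12pt]{amsart}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\Obar}{\overline{\Omega}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{H}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}

\title[Hodge classes on general Prym varieties]{Schiffer variations and
Hodge classes on general Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

All varieties in this note are complex.

Let $C\to D$ be a double cover of smooth connected projective curves,
where $D$ has genus $g\geq 0$ and there are $r\geq 0$ branch points.
Its Prym variety $P$ is the component through the origin of the kernel
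of the norm map $J(C)\to J(D)$ (see \cite{Mumford}). It has dimension
$n=g-1+r/2$ and inherits a polarisation $\theta$ from $J(C)$. We assume
$n\geq 1$, since otherwise $P$ is a point.

Put $V=\HH^1(P,\bbQ)$. The rational cohomology of $P^m$ is the exterior
algebra on $V^{\oplus m}$, and its elements of type $(p,p)$ are the
Hodge classes. As in \cite{BP}, the Mumford-Tate group $H(P)$ means the
algebraic group of those automorphisms of $V$ that fix every Hodge class
on every $P^m$; it is also known as the Hodge group. It fixes $\theta$,
so it lies in $\Symp(V)=\Symp(2n)$.

Biswas and Paranjape \cite{BP} proved that $H(P)=\Symp(2n)$ for a
{\em general} cover, that is, for a cover outside a countable union of
proper analytic subsets of the parameter space. We give a short proof of
their theorem which treats all $g$ and $r$ at once. Changing the complex
structure in a small disc produces an operator of rank one in the Lie
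algebra of $H(P)$. We take $n$ such operators, at points close to each
other, together with their complex conjugates. Two bracket identities
then produce a basis of the symplectic Lie algebra.

The Hodge conjecture for $P$ and its powers follows in the usual way.
The invariants of $\Symp(V)$ in $V^{\otimes 2p}$ are spanned by the
permutations of $\theta^{\otimes p}$ (see \cite{Weyl}). Hence the Hodge
classes on $P^m$ are polynomials in divisor classes, and those on $P$
are the multiples of the powers of $\theta$. In particular one recovers
Pirola's theorem \cite{Pirola} that the N\'eron-Severi group of a general
Prym variety is $\bbZ$.

The proof in \cite{BP} takes Pirola's theorem as an input. It also uses
three degenerations to admissible covers, two inductions and the
maximality of $\Symp(2)\times\Symp(2n-2)$. A second route is to compute
the monodromy group, whose connected Zariski closure lies in $H(P)$ (see
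\cite{Andre}). This was done by A'Campo \cite{ACampo} for $g=0$ and by
Looijenga \cite{Looijenga} for $r=0$. For branched cyclic and abelian
covers see Rains \cite{Rains}, who uses reflection groups and nodal
curves, and the preprint \cite{OpenAI}, which uses twists in the mapping
class group. These works prove a good deal more than the theorem
considered here. Our argument needs no degeneration, induction or
monodromy, no structure theory of algebraic groups, and no prior
knowledge of the N\'eron-Severi group.

The works closest in method are Pirola's, whose approach is also
infinitesimal, and that of Landesman, Litt and Sawin \cite{LLS}. The
latter differentiate the period map along Schiffer variations, and
combine this with a generic Torelli theorem and the classification of
minuscule representations. They treat all Galois covers of curves of
large genus, which for double covers means $g\geq 4$. Each of our three
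lemmas is known in substance. Lemma~\ref{graph} is a form of the
infinitesimal condition for a class to remain Hodge (see
\cite{Voisin}). Lemma~\ref{schiffer} is Schiffer's variational formula
(see \cite{SS}). Lemma~\ref{generate} is an easy case of the lemma on
rank one operators behind the Kazhdan-Margulis theorem (see
\cite[5.10--5.11]{Deligne}). Period matrices and complex conjugation are
also used in \cite[\S6]{GenusThree} to find the Hodge group of one
family of curves of genus three. What we add is the remark that, by
positivity of the polarisation, Schiffer variations at nearby points and
their conjugates already generate the whole Lie algebra. All three
lemmas are proved below.

Section~1 shows how a deformation of a general Hodge structure gives
elements of the Lie algebra of its Mumford-Tate group. Section~2
computes these elements for a Schiffer variation of a double cover.
Section~3 contains the two brackets and the proof of the theorem.

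\section{Mumford-Tate groups and deformations}

Let $V$ be a rational vector space of dimension $2n$. A Hodge structure
of weight one on $V$ is given by a subspace $\Omega=V^{1,0}$ of $V_\bbC$
with $V_\bbC=\Omega\oplus\Obar$. Let $\Omega_s$ be a family of such
subspaces, depending holomorphically on a point $s$ of a connected
complex manifold $S$.

Consider the spaces $W=\bigwedge^{2p}(V^{\oplus m})$ for all $m$ and
$p$. Let $F^p_s\subset W_\bbC$ be spanned by the products in which at
least $p$ factors lie in $\Omega_s^{\oplus m}$. A rational class $c\in W$
is Hodge at $s$ exactly when $c\in F^p_s$, and this condition defines a
closed analytic subset $S_c$ of $S$. Call a point {\em general} if it
lies on none of the countably many $S_c$ that are different from $S$.
The remaining points form a set of measure zero. By definition, a class
which is Hodge at a general point is Hodge at all points; this is also
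the meaning of ``general'' in \cite{BP}.

Fix $o\in S$ and write $\Omega=\Omega_o$. Let $\frg$ be the complex Lie
algebra of the Mumford-Tate group at $o$. It consists of the
endomorphisms of $V_\bbC$ which, acting as derivations on the spaces
$W_\bbC$, kill all the classes that are Hodge at $o$. These classes are
rational, so $\frg$ is stable under complex conjugation.

For $s$ near $o$, the space $\Omega_s$ is the graph of a linear map
$N_s:\Omega\to\Obar$. Extend $N_s$ to $V_\bbC$ by zero on $\Obar$.

\begin{lemma}\label{graph}
If $o$ is general, then $N_s\in\frg$ for all $s$ near $o$.
\end{lemma}
\begin{proof}
As $N_s^2=0$ on $V_\bbC$, the automorphism $\exp(N_s)=1+N_s$ carries
$\Omega$ to $\Omega_s$, and hence $F^p_o$ to $F^p_s$. Let $c\in W$ be
Hodge at $o$. Then it is Hodge at $s$, so
\[
 \exp(-N_s)\,c=c-N_sc+\tfrac12N_s(N_sc)-\cdots
\]
lies in $F^p_o$. At $o$ the successive terms have types $(p,p)$,
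$(p-1,p+1)$, $(p-2,p+2)$ and so on. An element of $F^p_o$ has no
component of type $(p-1,p+1)$. Therefore $N_sc=0$.
\end{proof}

\section{Schiffer variations of covers}

Let $\sigma$ be the involution of the double cover $C\to D$. Restriction
from $J(C)$ to $P$ identifies the $(-1)$-eigenspace of $\sigma$ in
$\HH^1(C,\bbQ)$ with $V=\HH^1(P,\bbQ)$. Then $\Omega$ is the space of
holomorphic $1$-forms $\alpha$ on $C$ with $\sigma^*\alpha=-\alpha$, and
$\Symp(V)$ is the group of the form
\[
 \pair{a}{b}=\int_C a\wedge b .
\]
The spaces $\Omega$ and $\Obar$ are isotropic, and
$\sqrt{-1}\,\pair{\alpha}{\bar\alpha}>0$ for every non-zero
$\alpha\in\Omega$. In particular the form identifies $\Obar$ with the
dual of $\Omega$.

We need two standard facts on families of curves.
\begin{enumerate}
\item If $2g-2+r>0$, the Teichm\"uller space $S$ of curves of genus $g$
with $r$ marked points is a contractible complex manifold and carries a
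universal family (see \cite[Chapter~XV]{ACG}).
\item In a holomorphic family of compact Riemann surfaces, the
holomorphic $1$-forms on the fibres make up a holomorphic subbundle of
the flat bundle of first cohomology groups. Its holomorphic sections are
the relative holomorphic $1$-forms (see
\cite[Vol.~I, Chapter~10]{Voisin}).
\end{enumerate}
In our case $2g-2+r=2n>0$, so $D$ with its branch points gives a point
$o$ of $S$. As $S$ is contractible, $C\to D$ extends to a double cover of
the universal family branched along the marked points, and we get a
family $\Omega_s\subset V_\bbC$ as in section~1. Finitely many such
families contain all the covers with the given $g$ and $r$. We call the
cover, and its Prym variety, {\em general} if $o$ is a general point of
$S$. By universality every deformation of the cover over a disc is
induced by a map from the disc to $S$, so Lemma~\ref{graph} applies to
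all deformations of a general cover.

Let $U\subset C$ be an open set with a holomorphic coordinate $z$, such
that $U$ and $\sigma U$ are disjoint. For $x\in U$ let $e(x)\in\Obar$ be
the vector which represents evaluation at $x$:
\[
 \pair{e(x)}{\alpha}=\frac{\alpha}{dz}(x)
 \qquad\text{for all }\alpha\in\Omega .
\]
It depends continuously on $x$. For $a\in V_\bbC$ we write $a^2$ for the
endomorphism $v\mapsto\pair{a}{v}\,a$ of $V_\bbC$.

\begin{lemma}[Schiffer]\label{schiffer}
For each $x\in U$ there is a deformation $C_t\to D_t$ of the cover over a
small disc such that $\lim_{t\to0}N_t/t$ is a non-zero constant times
$e(x)^2$.
\end{lemma}
\begin{proof}
An affine change of $z$ only rescales $e=e(x)$. So we may assume that
$z(x)=0$ and that $U$ contains the closed unit disc
$\Delta=\{|z|\leq1\}$. For small $t$ the function $w=z+t/z$ is injective
near the unit circle and maps it to an ellipse. Remove $\Delta$ from $C$
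and use this function to glue in the region of the $w$-plane bounded by
the ellipse. Do the same at $\sigma\Delta$, with the coordinate
$z\circ\sigma$. The gluing is holomorphic in $(z,t)$ and respects
$\sigma$. We obtain a holomorphic family of double covers
$C_t\to D_t=C_t/\sigma$ with $C_0=C$.

On the unit circle we have $w=z+t\bar z$. Use this formula on $\Delta$,
its counterpart on $\sigma\Delta$ and the identity elsewhere. This gives
piecewise smooth homeomorphisms $C\to C_t$ which commute with $\sigma$
and trivialise the family topologically. By means of them we regard
forms and classes on $C_t$ as forms and classes on $C$.

Let $\alpha,\beta\in\Omega$, and let $\alpha_t$ be the holomorphic form on
$C_t$ with class $\alpha+N_t\alpha$. On $\Delta$ write
\[
 \alpha_t=f_t(w)\,dw=f_t(z+t\bar z)\,(dz+t\,d\bar z),
 \qquad \beta=h(z)\,dz .
\]
By the second fact above, $f_t(w)$ is holomorphic in $(t,w)$. Outside the
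two discs $\alpha_t$ and $\beta$ are both holomorphic, so
$\alpha_t\wedge\beta$ vanishes there. This $2$-form is invariant under
$\sigma$, so the two discs contribute equally to its integral. Since
$\pair{\alpha}{\beta}=0$ we find
\[
 \pair{N_t\alpha}{\beta}=\int_C\alpha_t\wedge\beta
 =2t\int_\Delta f_t(z+t\bar z)\,h(z)\,d\bar z\wedge dz .
\]
Divide by $t$ and let $t$ tend to $0$. The mean value property of the
holomorphic function $f_0h$ gives the limit
\[
 4\pi\sqrt{-1}\,f_0(0)h(0)
 =4\pi\sqrt{-1}\,\pair{e}{\alpha}\pair{e}{\beta}
 =4\pi\sqrt{-1}\,\pair{e^2(\alpha)}{\beta}.
\]
Both $N_t$ and $e^2$ kill $\Obar$ and take values in $\Obar$, which is
dual to $\Omega$. Hence $N_t/t$ tends to $4\pi\sqrt{-1}\,e^2$.
\end{proof}

Being a linear subspace, $\frg$ is closed. Lemmas~\ref{graph}
and~\ref{schiffer} therefore give the following.
\begin{quote}
For a general cover, the Lie algebra $\frg$ contains $e(x)^2$ and its
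conjugate $\overline{e(x)}^{\,2}$ for every $x\in U$.
\end{quote}

\section{The main result}

For $a,b\in V_\bbC$ let $ab$ denote the endomorphism
\[
 v\longmapsto\tfrac12\bigl(\pair{a}{v}\,b+\pair{b}{v}\,a\bigr).
\]
This extends the notation $a^2$, and is the usual identification of
$\Sym^2V_\bbC$ with $\frsp(V_\bbC)$. For $X\in\frsp(V_\bbC)$ we have
$[X,bc]=(Xb)c+b(Xc)$, and so
\begin{equation}\label{bracket}
 [a^2,bc]=\pair{a}{b}\,ac+\pair{a}{c}\,ab .
\end{equation}

\begin{lemma}\label{generate}
Let $e_1,\dots,e_n$ be a basis of $\Obar$ such that
$\pair{e_i}{\bar e_j}\neq0$ for all $i$ and $j$. Then the $e_i^2$ and the
$\bar e_i^{\,2}$ generate the Lie algebra $\frsp(V_\bbC)$.
\end{lemma}
\begin{proof}
Since $\pair{e_i}{e_j}=0$, formula \eqref{bracket} gives
\[
 [e_i^2,\bar e_j^{\,2}]=2\pair{e_i}{\bar e_j}\,e_i\bar e_j,
 \qquad
 [e_i^2,e_j\bar e_j]=\pair{e_i}{\bar e_j}\,e_ie_j .
\]
The subalgebra generated contains all the $e_i\bar e_j$ by the first
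identity, and then all the $e_ie_j$ by the second. It is stable under
conjugation, so it contains the $\bar e_i\bar e_j$ too. These products
span $\Sym^2V_\bbC$.
\end{proof}

\begin{thm}[Biswas-Paranjape]
For every genus $g$ of the base curve and every number $r$ of branch
points, the Prym variety $P$ of a general double cover has
$H(P)=\Symp(2n)$.
\end{thm}
\begin{proof}
Take a non-zero form in $\Omega$, and a point $x_0\in C$ which is neither
a zero of this form nor a fixed point of $\sigma$. Let $U$ be a
coordinate neighbourhood of $x_0$ disjoint from $\sigma U$. Then
$e(x_0)\neq0$, so $\pair{e(x_0)}{\overline{e(x_0)}}\neq0$ by positivity.
By continuity we can shrink $U$ so that
\[
 \pair{e(x)}{\overline{e(y)}}\neq0\qquad\text{for all }x,y\in U .
\]
As $C$ is connected, a holomorphic form which vanishes on $U$ is zero.
Thus the vectors $e(x)$ with $x\in U$ span $\Obar$, and we can choose a
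basis $e_1,\dots,e_n$ among them.

By section~2 the Lie algebra $\frg$ contains all the $e_i^2$ and
$\bar e_i^{\,2}$. By Lemma~\ref{generate} it equals $\frsp(V_\bbC)$. Since
$H(P)$ is an algebraic subgroup of the connected group $\Symp(V)$, the
two groups coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACampo}
N.~A'Campo, \emph{Tresses, monodromie et le groupe symplectique},
Comment. Math. Helv. \textbf{54} (1979), 318--327.

\bibitem{Andre}
Y.~Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the
theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem{ACG}
E.~Arbarello, M.~Cornalba and P.~A. Griffiths, \emph{Geometry of
algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer,
2011.

\bibitem{BP}
I.~Biswas and K.~H. Paranjape, \emph{The Hodge conjecture for general
Prym varieties}, J. Algebraic Geom. \textbf{11} (2002), 33--39;
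arXiv:math/0007192.

\bibitem{Deligne}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES
\textbf{43} (1974), 273--307.

\bibitem{LLS}
A.~Landesman, D.~Litt and W.~Sawin, \emph{Big monodromy for higher Prym
representations}, Geom. Topol. \textbf{29} (2025), 2733--2782.

\bibitem{Looijenga}
E.~Looijenga, \emph{Prym representations of mapping class groups},
Geom. Dedicata \textbf{64} (1997), 69--83.

\bibitem{Mumford}
D.~Mumford, \emph{Prym varieties. I}, Contributions to analysis,
Academic Press, 1974, 325--350.

\bibitem{OpenAI}
OpenAI, \emph{Abelian covers, Gale correspondences, and the Hodge
conjecture for powers}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pirola}
G.~P. Pirola, \emph{Base number theorem for abelian varieties. An
infinitesimal approach}, Math. Ann. \textbf{282} (1988), 361--368.

\bibitem{Rains}
E.~M. Rains, \emph{The monodromy of cyclic Pryms}, preprint, 2025,
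arXiv:2512.19597.

\bibitem{SS}
M.~Schiffer and D.~C. Spencer, \emph{Functionals of finite Riemann
surfaces}, Princeton University Press, 1954.

\bibitem{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I, II},
Cambridge University Press, 2002 and 2003.

\bibitem{Weyl}
H.~Weyl, \emph{The classical groups. Their invariants and
representations}, Princeton University Press, 1939.

\bibitem{GenusThree}
\emph{A two-parameter family of genus three curves with generic Hodge
group and torsion Ceresa normal function}, preprint, 2026,
arXiv:2612.39498.

\end{thebibliography}

\end{document}
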